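# Minimizing Yang–Mills cones: higher dimensions, sharp thresholds and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrache proved that the cone over the basic instanton on $S^4$ minimizes the Yang–Mills energy on $B^5$ among weak $SU(N)$-connections. That instanton is the connection on the half-spinor bundle of $S^4$, so the question makes sense on $B^n$ for every $n\ge5$. We answer it for all $n\ne7$. The spinor cone is the unique minimizer for $n=5$ and all $n\ge9$, and it is not a minimizer for $n=6,8$. We prove explicit stability inequalities, with the optimal exponent for $n=5$. We also find the exact minimality threshold for an infinite family of other cones. For example, the cone over the Levi-Civita connection minimizes among all $SO(n)$-connections if and only if $n\ge10$.

## 1. Introduction

### 1.1 Previous results

Let $B\subset\mathbb R^n$ be the unit ball, $n\ge5$, and let $\mathrm{YM}(A)=\int_B|F_A|^2$. Petrache and Rivière [PR1, PR2] introduced classes of weak connections suited to minimizing YM. In these classes a competitor may move, create or remove singularities of the bundle.

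Petrache [P] proved that, for $n=5$, the radial extension of the rotation-invariant charge-one instanton is a minimizer in this sense. His theorem does not assert uniqueness. To my knowledge, this cone and its products with Euclidean factors are the only non-flat cones previously known to minimize among weak connections.

Weaker properties are known for more cones. The cone over any instanton on $S^4$ minimizes on the fixed bundle over $B^5\setminus\{0\}$; see Caniato–Parise [CP, §6.1]. Han, Li and Wen [HLW] characterize the stationary cones over $S^4$. The higher-dimensional spinor cones are known as solutions of the Yang–Mills equation, under the name Dirac–Yang monopoles [M, T].

The harmonic map analogues are classical. The map $x/|x|:B^n\to S^{n-1}$ is minimizing for $n\ge3$ [BCL, Li, CG], and the equator map into $S^n$ is minimizing exactly for $n\ge7$ [JK].

### 1.2 Setting

Throughout,
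$$m=n-1,\qquad \beta=\frac{n-4}{2},\qquad U=\mathbb R^n\setminus\{0\},\qquad r=|x|,\qquad \pi(x)=x/r,$$
and $\iota$ denotes contraction with $\partial_r$. The group $G\subset U(N)$ is compact, with Lie algebra $\mathfrak g$. We use $\langle\xi,\eta\rangle=-\operatorname{tr}\xi\eta$ and $|F|^2=\sum_{i<j}|F_{ij}|^2$. The norm $\|\cdot\|$ is that of $L^2(B)$.

Let $A_*$ be a smooth connection on a principal $G$-bundle $Q\to U$, with curvature $F_*\in L^2(B)$ and exterior covariant derivative $d_*$.

**Definition.** The class $\mathcal A(A_*)$ consists of all $A=A_*+a$ such that:

- $a$ is an $\operatorname{ad}Q$-valued 1-form in $L^2_{\rm loc}(U)$ that vanishes outside $B$;
- the distribution $F_A=F_*+d_*a+a\wedge a$ lies in $L^2_{\rm loc}(U)$, and $\mathrm{YM}(A)<\infty$.

A *gauge transformation* is a $W^{1,2}_{\rm loc}(U)$ section $g$ of $\operatorname{Aut}Q$ equal to $1$ outside $B$. It acts by $A^g=A_*+g^{-1}d_*g+g^{-1}ag$.

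The Dirichlet condition is expressed by the absence of a singular part of $F_A$ on $\partial B$. Since $a$ is only in $L^2_{\rm loc}$, competitors are not tied to the topology of $Q$. Lemma 7 shows that $\mathcal A(A_*)$ contains the finite-energy connections with the given boundary value on arbitrary bundles with singular sets of codimension at least three, as well as their strong limits. In particular it contains the class used in [P].

We call $A_*$ *uniquely minimizing* if $\mathrm{YM}(A)\ge\mathrm{YM}(A_*)$ for all $A\in\mathcal A(A_*)$, with equality only when $A$ is gauge equivalent to $A_*$. We call it *unstable* if some smooth variation with compact support in $B\setminus\{0\}$ has negative second variation. An unstable connection does not minimize even on its own bundle.

A homomorphism $\rho:\mathrm{Spin}(m)\to G$ and the Levi-Civita connection of $S^m$ induce a $G$-connection on $S^m$. Its curvature is parallel, so its pullback $A_\rho$ by $\pi$ is Yang–Mills on $U$.

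The **spinor cone** is $A_\rho$ for $G=SU(N)$, where $\rho$ is the sum of an irreducible complex spin representation and a trivial representation. Any $N\ge2^{\lfloor(n-2)/2\rfloor}$ is allowed. For $n=5$ this is Petrache's connection.

### 1.3 New results

**Theorem 1.** *Let $A_*$ be the spinor cone.*

1. *If $n\ge9$, then $A_*$ is uniquely minimizing. For every $A\in\mathcal A(A_*)$ there is a gauge transformation $g$ with*
$$\mathrm{YM}(A)-\mathrm{YM}(A_*)\ \ge\ c_n\,\|F_{A^g}-F_*\|^2 .$$
*Here $c_n=1-\frac{4(n-3)}{(n-4)^2}$ for odd $n$ and $c_n=1-\frac{4(n-2)}{(n-4)^2}$ for even $n$. In particular $c_n\ge\frac1{25}$.*
2. *If $n=6$ or $n=8$, then $A_*$ is unstable.*

For $n=5$ we use the Petrache–Rivière class as characterized in [P, §1.1]. It is the closure, under strong $L^2$ convergence of connection forms and curvatures, of the connections that have the given boundary value and are smooth on a bundle over $\overline B$ minus finitely many interior points.

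**Theorem 2.** *Let $n=5$, let $A_*$ be the spinor cone, and let $A$ belong to this class. Write $\mathrm{YM}(A)=8\pi^2(1+\varepsilon)$, where $8\pi^2=\mathrm{YM}(A_*)$. Then $\varepsilon\ge0$, and in a suitable gauge*
$$\|F_{A^g}-F_*\|^2\le 8\pi^2\big(27\sqrt\varepsilon+17\varepsilon\big).$$
*The cone is the only minimizer up to gauge. The exponent $\frac12$ of $\varepsilon$ is optimal.*

For general $\rho$, let $h(\rho)$ be the largest first entry $\lambda_1$ among the highest weights $\lambda$ of the $\mathrm{Spin}(m)$-module $\mathfrak g_{\mathbb C}$. Let $V_j$ be the module of trace-free symmetric $j$-tensors on $\mathbb R^m$. Its highest weight is $(j,0,\dots,0)$.

**Theorem 3.** *Let $h=h(\rho)$. If $(n-6)^2\ge4h+8$, then $A_\rho$ is uniquely minimizing. If this inequality fails, $h$ is a positive integer and $\mathfrak g$ contains $V_h$, then $A_\rho$ is unstable.*

**Corollary 4.** *Consider cones over the Levi-Civita connection on the following bundles, with trivial summands added as needed.*

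1. *For $TS^{n-1}$ and $G=SO(n-1)$, the cone is uniquely minimizing for $n\ge9$.*
2. *For $TS^{n-1}$ and $G=SO(N)$ with $N\ge n$, it is uniquely minimizing for $n\ge10$ and unstable for $5\le n\le9$.*
3. *For complex trace-free symmetric $j$-tensors, $j\ge1$, and $G=SU(N)$ with $N\ge\dim V_j$, it is uniquely minimizing for $n\ge6+\sqrt{8j+8}$ and unstable otherwise.*

In part 2 the bundle is trivial, so the boundary value extends smoothly to $B$. The unique minimizer is nevertheless singular. The same method also gives smooth entire minimizers.

**Theorem 5.** *For $n\ge10$ there is a smooth non-flat $SO(n)$-connection on $\mathbb R^n$, with $|F|\le C|x|^{-2}$, that is uniquely minimizing on every ball centred at the origin.*

**What is not settled.** I do not decide the spinor cone for $n=7$, or Corollary 4(1) for $n=6,7,8$.

**Method.** Absorbing a potential term by Hardy's inequality is the idea of Jäger and Kaul [JK]. For connections, the difficulty is that the $L^2$ curvature does not provide a controlled Coulomb gauge when $n>4$. We use a radial gauge (compare [U]), anchored at the boundary. In this gauge the radial curvature is exactly linear in the connection, and all cubic and quartic terms of the energy stay inside a square.

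For $n=5$ we combine this with slicing by hyperplanes, an integral-geometric argument in the spirit of [CG]. The slicing replaces the Smirnov decomposition and the max-flow argument of [P], and it is quantitative.

## 2. The radial gauge for weak connections

Identify $Q$ with $\pi^*(Q|_{S^m})$ by $A_*$-parallel transport along rays. A 1-form $b$ with $\iota b=0$ is then a family $b(r)$ of 1-forms on $S^m$, and
$$\iota\,(F_{A_*+b}-F_*)=\partial_rb. \tag{1}$$

The Leibniz rule holds for the product of a bounded $W^{1,2}$ function and an $L^2$ form whose differential is in $L^1$, as one sees by mollifying the factors. Hence gauge transformations preserve $\mathcal A(A_*)$, and $F_{A^g}=g^{-1}F_Ag$.

For $n=5$, weak radial gauges are obtained in [PR1] from the approximation theorem of that paper. The following direct argument works in all dimensions.

**Lemma 6.** *For every $A\in\mathcal A(A_*)$ there is a gauge transformation $g$ such that $A^g=A_*+b$, with $\iota b=0$ and*
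$$b(r)=-\int_r^1\iota\,(g^{-1}F_Ag-F_*)(s)\,ds\qquad(0<r\le1). \tag{2}$$

*Proof.* Write $A=A_*+a$. Then $d_*a=F_A-F_*-a\wedge a\in L^1_{\rm loc}(U)$. A partition of unity and mollification give smooth forms $a_k$, vanishing for $r\ge1+1/k$, such that $a_k\to a$ in $L^2_{\rm loc}$ and $d_*a_k\to d_*a$ in $L^1_{\rm loc}$. The curvatures $F_k$ of $A_*+a_k$ therefore converge to $F_A$ in $L^1_{\rm loc}$.

Solve $\partial_rg_k=-(\iota a_k)g_k$ with $g_k=1$ for $r\ge2$, and set
$$b_k=g_k^{-1}d_*g_k+g_k^{-1}a_kg_k .$$
Then $\iota b_k=0$, and (1) gives
$$b_k(r)=-\int_r^2\iota\,(g_k^{-1}F_kg_k-F_*)\,ds .$$

We have $\partial_r(g_l^{-1}g_k)=g_l^{-1}(\iota a_l-\iota a_k)g_k$. Since the $g_k$ are unitary, integration in $r$ shows that $(g_k)$ is Cauchy in $L^1_{\rm loc}$. A subsequence converges almost everywhere to a section $g$ of $\operatorname{Aut}Q$, with $g=1$ outside $B$.

It follows that $g_k^{-1}F_kg_k\to g^{-1}F_Ag$ in $L^1_{\rm loc}$. So $b_k$ converges in $L^1_{\rm loc}$ to the form $b$ defined by (2) and extended by zero. This form lies in $L^2_{\rm loc}$, because $F_A$ does. Passing to the limit in $d_*g_k=g_kb_k-a_kg_k$ gives
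$$d_*g=gb-ag\in L^2_{\rm loc}.$$
Thus $g\in W^{1,2}_{\rm loc}$ and $A^g=A_*+b$. ∎

The next lemma places the usual competitors in our class.

**Lemma 7.** *(a) Let $\Sigma\subset\overline B$ be compact, with $\mathcal H^{n-3}(\Sigma)<\infty$. Let $A$ be a smooth finite-energy connection on any $G$-bundle over $\overline B\setminus\Sigma$, whose restriction to $\partial B\setminus\Sigma$ is isomorphic to that of $A_*$. Then $A$ is isomorphic, off a closed null set, to an element of $\mathcal A(A_*)$.*

*(b) Let $A_k$ be $\mathfrak g$-valued $L^2$ forms on $B$ that represent connections as in (a) in $W^{1,2}_{\rm loc}$ trivializations. Suppose $A_k\to A$ and $F_{A_k}\to F_A$ in $L^2(B)$. Then a $W^{1,2}_{\rm loc}(B\setminus\{0\})$ bundle isomorphism carries $A$ to an element of $\mathcal A(A_*)$.*

*Proof.* (a) The compact set $Z=\{0\}\cup\{tx:x\in\Sigma,\ 0\le t\le1\}$ has $\mathcal H^{n-2}(Z)<\infty$. Extend the boundary isomorphism to $\overline B\setminus Z$ by parallel transport along rays. There $A=A_*+b$, with $\iota b=0$ and $b(1)=0$. By (1), formula (2) holds with $g=1$. Hence the extension of $b$ by zero lies in $L^2_{\rm loc}(U)$. It is also locally Lipschitz off $Z$.

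Set $F_A=F_*$ outside $B$. The equation
$$d_*b=F_A-F_*-b\wedge b \tag{3}$$
holds on $U\setminus Z$, and its right side lies in $L^1_{\rm loc}(U)$.

A compact set of finite $\mathcal H^{n-2}$ measure has zero 2-capacity [EG, §4.7]. So there are smooth functions $0\le\chi_k\le1$, vanishing near $Z$, with $\chi_k\to1$ almost everywhere and $d\chi_k\to0$ in $L^2$. Multiplying test forms by $\chi_k$ and letting $k\to\infty$ shows that (3) holds on $U$.

(b) By (a), $A_k^{h_k}=A_*+b_k$ for isomorphisms $h_k$. By (2), $(b_k)$ is bounded in $L^2_{\rm loc}$. In local trivializations of $Q$,
$$dh_k=h_k(A_*+b_k)-A_kh_k .$$
The same cutoffs extend this identity across the exceptional set. Hence $(h_k)$ is bounded in $W^{1,2}_{\rm loc}(B\setminus\{0\})$, and a subsequence converges weakly and almost everywhere to some $h$.

Then $h_k^{-1}F_{A_k}h_k\to h^{-1}F_Ah$ in $L^2(B)$. By (2), $b_k\to b$ in $L^2_{\rm loc}(U)$ for some $b$. Passing to the limit in the last display and in (3) gives $A^h=A_*+b\in\mathcal A(A_*)$. ∎

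## 3. A criterion for global minimality

Define the pointwise quadratic form
$$q(b)=2\langle F_*,b\wedge b\rangle=\sum_{i,j}\big\langle[(F_*)_{ij},b_i],b_j\big\rangle .$$
This is the curvature term in the second variation formula of [BL].

**Proposition 8.** *Suppose $A_*$ is Yang–Mills on $U$ and $|F_*|\le Cr^{-2}$ on $B$. Let $A\in\mathcal A(A_*)$, let $g$ and $b$ be as in Lemma 6, and put $D=F_{A^g}-F_*$. Then*
$$\beta^2\|b/r\|^2\le\|\iota D\|^2,\quad\text{with equality only if }b=0, \tag{4}$$
$$\mathrm{YM}(A)-\mathrm{YM}(A_*)=\|D\|^2+\int_Bq(b). \tag{5}$$

*Proof.* Let $|\cdot|_S$ denote the $L^2$ norm of forms on the unit sphere. By (2),
$$\|\iota D\|^2=\int_0^1|b'|_S^2\,r^{n-3}dr,\qquad \|b/r\|^2=\int_0^1|b|_S^2\,r^{n-5}dr .$$
Since $b(1)=0$ and $2\beta=n-4$, integration by parts gives
$$\int_\delta^1|b'|_S^2\,r^{n-3}dr=\beta^2\!\int_\delta^1|b|_S^2\,r^{n-5}dr+\int_\delta^1\Big|b'+\frac\beta rb\Big|_S^2r^{n-3}dr+\beta\delta^{n-4}|b(\delta)|_S^2 .$$
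Letting $\delta\to0$ proves the inequality in (4). Equality forces $(r^\beta b)'=0$, and hence $b=0$.

In particular $b/r\in L^2(B)$, so $q(b)$ is integrable. Choose a radial function $\chi_\delta\in C_c^\infty(U)$ with values in $[0,1]$, equal to $0$ for $r\le\delta$ and to $1$ for $2\delta\le r\le2$, with $|d\chi_\delta|\le C/\delta$. The Yang–Mills equation gives
$$\Big|\int\chi_\delta\langle F_*,d_*b\rangle\Big|\le C\int_{\delta<r<2\delta}|F_*|\,\frac{|b|}r\ \longrightarrow\ 0\qquad(\delta\to0).$$
Since $D=d_*b+b\wedge b$, we obtain $2\int_B\langle F_*,D\rangle=\int_Bq(b)$. Expanding $\mathrm{YM}(A)=\|F_*+D\|^2$ gives (5). ∎

**Corollary 9.** *Suppose in addition that, for some $0\le\kappa\le\beta^2$,*
$$q(b)\ge-\kappa\,|b|^2/r^2\quad\text{pointwise on }B\setminus\{0\}\text{ whenever }\iota b=0. \tag{6}$$
*Then $A_*$ is uniquely minimizing, and*
$$\mathrm{YM}(A)-\mathrm{YM}(A_*)\ge(1-\kappa/\beta^2)\,\|F_{A^g}-F_*\|^2 .$$

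*Proof.* By (5) and (6), the energy difference is at least $\|D\|^2-\kappa\|b/r\|^2$. The stated inequality follows from (4). The difference is also at least $\|\iota D\|^2-\beta^2\|b/r\|^2$, which is positive unless $b=0$. ∎

## 4. Homogeneous cones

### 4.1 The curvature term

Let $A_*=A_\rho$. In an orthonormal frame $e_1,\dots,e_m$, the curvature of $S^m$ is
$$R(e_i,e_j)=L_{ij}:=e_ie_j^T-e_je_i^T .$$
Let $L_{ij}$ act on $\mathfrak g$ through $\operatorname{ad}\circ\,d\rho$. For a tangential form $b=\sum e_i\otimes b_i\in\mathbb R^m\otimes\mathfrak g$ we then have
$$q(b)=r^{-2}\langle Kb,b\rangle,\qquad Kb=\sum_{i,j}e_j\otimes L_{ij}b_i=-\sum_{i<j}(L_{ij}\otimes L_{ij})\,b .$$

The eigenvalues of $K$ come from a standard Casimir computation (compare [F, La]). The operator $-\sum_{i<j}L_{ij}^2$ acts on the irreducible module $W_\lambda$ of highest weight $\lambda$ as the scalar
$$C_\lambda=\sum_i\lambda_i(\lambda_i+m-2i).$$
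On $\mathbb R^m$ this scalar is $m-1$. So on a component $W_\mu\subset\mathbb C^m\otimes W_\lambda$,
$$K=\tfrac12\big(C_\mu-C_\lambda-(m-1)\big).$$

The difference $\mu-\lambda$ is a weight of $\mathbb C^m$. It is therefore a signed coordinate vector $\pm\epsilon_i$ with $i\le m/2$, or it is zero and $m$ is odd. The corresponding values are
$$K=\begin{cases}\lambda_i+1-i,&\mu=\lambda+\epsilon_i,\\ -(\lambda_i+m-1-i),&\mu=\lambda-\epsilon_i,\\ -(m-1)/2,&\mu=\lambda.\end{cases} \tag{7}$$

**Lemma 10.** *Let $m\ge4$. On $\mathbb C^m\otimes W_\lambda$ we have $K\ge-(\lambda_1+m-2)$. If $\lambda_1=|\lambda_2|$, then $K\ge-(\lambda_1+m-3)$.*

*Proof.* We have $|\lambda_i|\le\lambda_1$ and $i\le m/2\le m-2$. For odd $m\ge5$ we also have $(m-1)/2\le m-3$. So every value in (7) is at least $-(\lambda_1+m-3)$, except the value $-(\lambda_1+m-2)$ for $\mu=\lambda-\epsilon_1$. If $\lambda_1=|\lambda_2|$, this $\mu$ is not dominant and does not occur. ∎

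### 4.2 Instability

**Lemma 11.** *If $\mathfrak g$ contains $V_j$ for some $j\ge1$ with $j+m-2>\beta^2$, then $A_\rho$ is unstable.*

*Proof.* The adjoint bundle over $S^m$ contains the trace-free symmetric $j$-tensors as a parallel subbundle, carrying the Levi-Civita connection. Let $\Pi$ be the projection of symmetric tensors onto their trace-free part. Let $f$ be the restriction to $S^m$ of a nonzero linear function. Using symmetric products, define a 1-form $\omega$ with values in this subbundle by
$$\omega(X)=\Pi\big(X\cdot(\nabla f)^{j-1}\big).$$
It is not identically zero, because $\Pi(v^j)\ne0$ for every $v\ne0$.

Since $\nabla_Y\nabla f=-fY$, we have
$$(\nabla_Y\omega)(X)=-(j-1)f\,\Pi\big(X\cdot Y\cdot(\nabla f)^{j-2}\big),$$
where the right side is read as $0$ if $j=1$. This is symmetric in $X$ and $Y$, so $\omega$ is covariantly closed.

The equivariant map $\varphi\mapsto\sum_ie_i\otimes\Pi(e_i\cdot\varphi)$ on symmetric $(j-1)$-tensors annihilates multiples of the metric. It therefore factors through $V_{j-1}$. So at each point $\omega$ lies in the component $V_{j-1}\subset\mathbb R^m\otimes V_j$. By (7), $K\omega=-\kappa\omega$ with $\kappa=j+m-2$.

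Take $a=\eta(r)\pi^*\omega$ with $\eta\in C_c^\infty(0,1)$. Then $d_*a=\eta'\,dr\wedge\pi^*\omega$, and
$$\mathrm{YM}(A_\rho+ta)=\mathrm{YM}(A_\rho)+t^2|\omega|_S^2\int_0^1\big(\eta'^2r^{n-3}-\kappa\eta^2r^{n-5}\big)dr+O(t^3).$$
For $\eta=r^{-\beta}\zeta(\log r)$ the integral equals
$$\int_{-\infty}^0\big(\zeta'^2+(\beta^2-\kappa)\zeta^2\big)\,ds .$$
Since $\kappa>\beta^2$, this is negative for $\zeta(s)=\zeta_0(s/L)$, with $0\ne\zeta_0\in C_c^\infty(-\infty,0)$ and $L$ large. ∎

### 4.3 Proofs of Theorems 1 and 3 and Corollary 4

**Proof of Theorem 3.** By Lemma 10, condition (6) holds with $\kappa=h+m-2=h+n-3$. The inequality $\kappa\le\beta^2$ is equivalent to $(n-6)^2\ge4h+8$. Apply Corollary 9 when it holds, and Lemma 11 with $j=h$ when it fails. ∎

**Proof of Theorem 1.** Let $S$ be the irreducible spin representation. Every nontrivial component of $\mathfrak{sl}(N,\mathbb C)$ lies in $S\otimes S^*$, in $S$, or in $S^*$. All weights of $S$ have entries $\pm\frac12$.

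*Odd $n$.* Here $m$ is even and $S$ is a half-spin representation. Two weights of $S$ differ in an even number of entries. So every weight of $S\otimes S^*$ has entries in $\{0,\pm1\}$, with an even number of them nonzero. Thus every highest weight occurring in $\mathfrak{sl}(N,\mathbb C)$ satisfies $\lambda_1=|\lambda_2|\le1$. By Lemma 10,
$$\text{condition (6) holds with }\kappa=n-3\text{ for every odd }n\ge5. \tag{8}$$
For $n\ge9$ we have $n-3<\beta^2$, and Corollary 9 gives the claim.

*Even $n$.* Here $m$ is odd. Clifford multiplication embeds $V_1=\mathbb R^m$ equivariantly in $\mathfrak{su}(S)$. All weights of $\mathfrak{sl}(N,\mathbb C)$ have entries at most $1$, so $h=1$ and (6) holds with $\kappa=n-2$. For $n\ge10$ we have $n-2<\beta^2$, and Corollary 9 applies. For $n=6,8$ we have $n-2>\beta^2$, and Lemma 11 applies with $j=1$. ∎

**Proof of Corollary 4.**

1. The module $\mathfrak{so}(m)=\Lambda^2\mathbb R^m$ has highest weight $(1,1,0,\dots,0)$. Lemma 10 gives $\kappa=n-3$, and Corollary 9 applies for $n\ge9$.
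2. The module $\mathfrak{so}(N)$ is the sum of $\Lambda^2\mathbb R^m$, of $N-m\ge1$ copies of $V_1$, and of a trivial module. Apply Theorem 3 with $h=1$.
3. The nontrivial components of $\mathfrak{su}(N)$ lie in $V_j\otimes V_j$ or in $V_j$, so $h\le2j$. The module $V_{2j}$ occurs among the purely imaginary, symmetric, trace-free matrices on $V_j\otimes\mathbb C$. Apply Theorem 3 with $h=2j$. ∎

## 5. Dimension five: proof of Theorem 2

Now $\beta^2=\frac14$ while (8) gives $\kappa=2$, so Corollary 9 does not apply. We bound the radial curvature by a topological argument and then return to (5).

The basic instanton on $S^4$ has $|F|^2=3$, and $|S^4|=8\pi^2/3$. Thus $|F_*|^2=3r^{-4}$ and $\mathrm{YM}(A_*)=8\pi^2$.

**Step 1: fluxes through hyperplanes.** Assume first that $A$ is smooth off a finite subset of $B$. As in [P], following [BCL], define a vector field $X$ by
$$\iota_X\mathrm{vol}=\pm\frac1{8\pi^2}\operatorname{tr}(F_A\wedge F_A).$$
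Choose the sign so that $X\cdot x=1/|S^4|$ on $\partial B$. By Chern–Weil theory, $X$ is divergence-free off the singular points and has integer flux around each of them.

Let $e$ be a unit vector. In an orthonormal basis of $e^\perp$,
$$8\pi^2|X\cdot e|=2\,\big|\langle F_{12},F_{34}\rangle-\langle F_{13},F_{24}\rangle+\langle F_{14},F_{23}\rangle\big|\le|F_A|^2-|\iota_eF_A|^2. \tag{9}$$
In particular $\int_B|X|\le1+\varepsilon$.

For $e\in S^4$ and $0<t<1$, set
$$\Phi(e,t)=\int_{B\cap\{x\cdot e=t\}}X\cdot e,\qquad c(t)=\frac{|S^4\cap\{x\cdot e>t\}|}{|S^4|}=\frac12-\frac{3t-t^3}4 .$$
The divergence theorem on $B\cap\{x\cdot e>t\}$ gives
$$\Phi(e,t)\in c(t)+\mathbb Z\quad\text{for almost every }t. \tag{10}$$
Since $0\le c\le\frac12$, it follows that $\Delta:=|\Phi|-c\ge0$.

**Step 2: averaging.** Let $de$ be the uniform probability measure on $S^4$, and write
$$I[f]=\frac{16}3\int_{S^4}\int_0^1f(e,t)\,dt\,de .$$
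Direct integration gives $I[c]=1$. For $x\ne0$ and $v\in\mathbb R^5$,
$$\int_{\{x\cdot e>0\}}|v\cdot e|\,de=\frac3{16}|v|,\qquad \int_{\{x\cdot e>0\}}v\cdot e\,de=\frac3{16}\,v\cdot\frac xr .$$
By Fubini's theorem,
$$I[\,|\Phi|\,]\le\int_B|X|\le1+\varepsilon,\qquad I[\Phi]=\int_BX\cdot\frac xr .$$
Hence $0\le I[\Delta]\le\varepsilon$. This already shows that $A_*$ is a minimizer.

**Step 3: the radial curvature.** Let $T_e=\{t\in(0,1):\Phi(e,t)<0\}$. Off $T_e$, (10) gives $c-\Phi\le0$. On $T_e$ it gives $|\Phi|\ge1-c$, and so
$$\Delta\ge1-2c\ge t,\qquad c-\Phi=2c+\Delta\le1+\Delta .$$
The first inequality yields
$$\tfrac12|T_e|^2\le\int_{T_e}t\,dt\le\int_0^1\Delta\,dt .$$
By Cauchy–Schwarz, $\int|T_e|\,de\le(3\varepsilon/8)^{1/2}$. The second inequality then gives
$$1-\int_BX\cdot\frac xr=I[c-\Phi]\le\varepsilon+\sqrt{32\varepsilon/3}.$$
Applying (9) with $e=x/r$, we obtain
$$\|\iota F_A\|^2\le\mathrm{YM}(A)-8\pi^2\!\int_BX\cdot\frac xr\le8\pi^2\Big(2\varepsilon+\sqrt{32\varepsilon/3}\Big). \tag{11}$$
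The inequality $\varepsilon\ge0$ and the resulting bound on $\|\iota F_A\|^2$ are gauge invariant and pass to strong $L^2$ limits of curvatures. They therefore hold in the whole class.

**Step 4: the full curvature.** By Lemma 7 we may regard $A$ as an element of $\mathcal A(A_*)$. Apply Proposition 8. Since $\iota F_*=0$, we have $|\iota D|=|\iota F_A|$. By (5), (8) and (4),
$$\|D\|^2\le8\pi^2\varepsilon+2\|b/r\|^2\le8\pi^2\varepsilon+8\|\iota F_A\|^2 .$$
Inserting (11) and using $8\sqrt{32/3}<27$ gives the stated estimate. If $\varepsilon=0$, then $D=0$, so $b=0$ by (2). This proves uniqueness.

**Step 5: optimality of the exponent.** Choose $\chi\in C_c^\infty(B)$ with $\chi=1$ on $B_{1/2}$. For small $s$, let
$$\Psi_s(x)=x-s\chi(x)e_1,\qquad A_s=\Psi_s^*A_* .$$
This is a competitor with one singular point. Its energy equals the energy of $A_*$ in the metric $(\Psi_s^{-1})^*g_{\rm eucl}$, so it depends smoothly on $s$. It is minimal at $s=0$, and hence $\varepsilon(A_s)=O(s^2)$.

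On $B_{1/2}$ we have $|F_{A_s}|=\sqrt3\,|x-se_1|^{-2}$. So in every gauge
$$\|F_{A_s^g}-F_*\|^2\ge3\int_{|x|<|s|/4}\big(|x|^{-2}-|x-se_1|^{-2}\big)^2dx=c_0|s|,$$
with $c_0>0$ independent of $s$. No bound of the form $C\varepsilon^\theta$ with $\theta>\frac12$ can therefore hold as $\varepsilon\to0$. ∎

## 6. Smooth entire minimizers: proof of Theorem 5

Let $u=x/r$ and $\alpha=u\,du^T-du\,u^T$. The cone of Corollary 4(2) with $N=n$ is $d+\alpha$. Its curvature is $F_0=du\wedge du^T$, and we have $d\alpha=2F_0$ and $\alpha\wedge\alpha=-F_0$.

Consider the classical equivariant ansatz $A_w=d+(1-w(r))\alpha$ of [D]. Its curvature is
$$F_{A_w}=(1-w^2)F_0-w'\,dr\wedge\alpha, \tag{12}$$
and the Yang–Mills equation reduces to
$$w''+\frac{n-3}rw'+\frac{n-2}{r^2}\,w(1-w^2)=0 .$$
Substituting $w=1-r^2v$ gives
$$v''+\frac{n+1}rv'+(n-2)(3v^2-r^2v^3)=0 .$$
This equation has an even analytic solution near $r=0$ with $v(0)=1$. The corresponding connection $A_w=d+v\,(x\,dx^T-dx\,x^T)$ is smooth and non-flat at the origin.

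Put
$$H=\tfrac12(rw')^2-\tfrac{n-2}4(1-w^2)^2 .$$
Then $H(0)=0$ and $rH'=-(n-4)(rw')^2$. Since $w'\ne0$ for small $r>0$, we have $H<0$ for all $r>0$ in the interval of existence. Hence $w$ never equals $\pm1$ there, so $|w|<1$ and $rw'$ is bounded. The solution is therefore global, and $|F_{A_w}|\le Cr^{-2}$.

For a tangential form $b$, the term $dr\wedge\alpha$ in (12) does not contribute to $q(b)$. The cone satisfies (6) with $\kappa=n-2$, and $0\le1-w^2\le1$. So $A_w$ satisfies (6) with the same $\kappa$, and so do all its dilates. For $n\ge10$ we have $n-2<\beta^2$. Corollary 9, applied to these dilates, proves the theorem. ∎
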